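# Spiky strings beyond the finite-gap construction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the spectrum of arbitrary classical closed strings on $AdS_3\times S^1$, without assuming that the spectral curve has finite genus.

We first show that causality forces all branch points to be real, and derive exact sum rules for the conserved charges. These express $\Delta-S$ as a sum of Giant Hole energies over the zeros of the trace of the monodromy matrix, plus an explicit non-negative term from the modes of negative spin. The error is $O((\log S)^{-3/2})$, with a universal coefficient. For finite-gap strings this fixes the constant left undetermined by Dorey and Losi and extends their spectrum to $J\sim\sqrt\lambda\log S$, uniformly in the moduli.

Next, we prove that every family of strings with $\Delta-S=O(\log S)$ reduces, along a subsequence, to a finite classical spin chain whose sites lie at the boundary of $AdS_3$. This establishes a gauge-invariant form of Dorey's localisation conjecture.

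Finally, we prove that the folded string has the lowest energy among all closed strings on this background, at every value of $S$ and $J$.

## 1 Introduction and literature review

### 1.1 The large spin limit

Operators of the form $\mathrm{Tr}(D_+^SZ^J)$ in planar $\mathcal N=4$ super Yang-Mills theory have anomalous dimensions which grow like $\log S$. At strong coupling this growth is reproduced by the folded string [1, 2] and by Kruczenski's spiky string [3]. At one loop, Belitsky, Gorsky and Korchemsky [4] wrote the large $S$ spectrum as a sum over "holes", the zeros of the transfer matrix.

Using the finite-gap method [5], Dorey [6] and Dorey and Losi [7] found the corresponding string spectrum, which is the main result of Losi's thesis [8]. For a $K$-gap solution with $N$ "large" and $K-N$ "small" spikes it reads

$$
\Delta-S\simeq\frac{\sqrt\lambda}{2\pi}\Big[N\log S+\log|\hat q_N|+\sum_{j=1}^{K-N}G(c_j)+\text{const}\Big],\tag{1}
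$$

where $\hat q_N$ is the highest charge of a classical spin chain and

$$
G(c)=\operatorname{arccosh}|c|-\sqrt{1-c^{-2}}=\int_1^{|c|}\frac{\sqrt{y^2-1}}{y^2}\,dy\tag{2}
$$

is the energy of a Giant Hole. We set $G(c)=0$ for $|c|<1$.

The derivation of (1) keeps $K$ and $J$ fixed and assumes a particular scaling of the branch points. The constant was inferred only from explicit examples. The explanation proposed for the spin chain, namely that the charge of the string concentrates at $N$ points approaching the boundary [6], was likewise tested on examples [7, 8].

### 1.2 Further developments

Several special cases are understood in greater depth. For the symmetric spiky string, Freyhult, Kruczenski and Tirziu [9] obtained the $O(S^0)$ term at any coupling from the asymptotic Bethe ansatz, and the related two-cut solutions were studied in [10]. On the folded string background, Basso [11] found the dispersion relation of a hole at any coupling, and Dorey and Zhao [12] found its S-matrix; see [13] for a recent discussion of this flux tube. The regime $J\sim\sqrt\lambda\log S$ of the folded string was analysed in [4, 14, 15]. Vegh [16] constructed the spectral curves of piecewise linear strings.

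Floratos, Georgiou and Linardopoulos [17] obtained the folded string from the first-order conditions for a minimum of the energy at fixed spin. Those conditions do not by themselves give a global bound. We are not aware of an earlier proof of such a bound, or of a version of (1) valid for arbitrary strings.

### 1.3 Topics covered in this paper

We write
$$\alpha=\frac{\Delta+S}{\sqrt\lambda},\qquad\beta=\frac{\Delta-S}{\sqrt\lambda},\qquad\mathcal S=\frac S{\sqrt\lambda},$$
with the charges measured in the highest-weight frame. Let $T(x)$ be the trace of the monodromy matrix. Its zeros will turn out to be real and simple, and we call those with $|c|>1$ *holes*. We prove four statements.

**(A) The general spectrum.** Every closed string with $\alpha>1$ satisfies
$$
2\pi\beta=\log2+\sum_{\text{holes}}G(c)+W+\mathcal E,\qquad|\mathcal E|\le\frac{11}{G(\alpha)^{3/2}}.\tag{3}
$$
Here $W\ge0$ is given in (17). It vanishes exactly when there are no cuts in $(-1,1)$, which is the sector considered in [6–8].

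**(B) The finite-gap spectrum.** Consider the $K$-gap solutions of [8], with $\mathcal J=J/\sqrt\lambda\le C\log\alpha$. Let $c_1,\dots,c_K$ be the holes lying beyond the two innermost branch points. Then
$$
2\pi\beta=2\pi\mathcal J\sqrt{1-u^2}+u\Big[\log2+\sum_{j=1}^KG(uc_j)\Big]+O\Big(\frac1{\log\alpha}\Big),\tag{4}
$$
where
$$u=\frac{\hat\ell}{\sqrt{\hat\ell^2+4\pi^2\mathcal J^2}},\qquad\hat\ell=\sum_{j=1}^K\log|c_j|.$$
The constant in the error depends only on $K$ and $C$.

**(C) The spin chain.** Take any sequence of closed strings with $\alpha\to\infty$ and $\beta\le C\log\alpha$. Along a subsequence, the charge $\Delta+S$ splits into $N$ consecutive fractions $s_k>0$, with $2\le N\le2\pi C$. The $k$-th fraction moves to the boundary at a definite value $\theta_k$ of $\phi-t$. The monodromy tends to that of the $N$-site classical spin chain, and
$$
2\pi\beta=\sum_{k=1}^N\Big[\log\Big(16\pi s_k\mathcal S\,\Big|\sin\frac{\theta_{k+1}-\theta_k}2\Big|\Big)-1\Big]+\sum_{\text{other holes}}G(c)+W+o(1).\tag{5}
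$$
The holes in the second sum have $|c|=o(\mathcal S)$.

**(D) The lowest trajectory.** Every closed string obeys
$$
\Delta\ge\Delta_{\rm folded}(|S|,|J|).\tag{6}
$$
No limit is taken in (6).

All four statements concern the classical string, that is, the leading order in $\sqrt\lambda$.

The general tools are borrowed. The treatment of a quasi-momentum as a Herglotz function goes back to Marchenko and Ostrovskii and to Johnson and Moser [18]. Equation (12) and Appendix A adapt standard facts about canonical systems [19], which we prove in the form needed. The contour argument of section 3.1 is a classical version of the method of Destri and de Vega, applied to the $\mathfrak{sl}(2)$ Bethe equations by Freyhult, Rej and Staudacher [20].

### 1.4 Outline

Section 2 establishes the analytic structure of the quasi-momentum and the sum rules. Section 3 proves (A) and (B), section 4 proves (C), and section 5 proves (D). Two technical steps are given in the appendices.

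## 2 The quasi-momentum of an arbitrary closed string

### 2.1 Initial setup

We parametrise $AdS_3$ by
$$
g=e^{\epsilon(t+\phi)/2}\begin{pmatrix}e^\rho&0\\0&e^{-\rho}\end{pmatrix}e^{\epsilon(t-\phi)/2}\in SL(2,\mathbb R),\qquad\epsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\tag{7}
$$
so that $ds^2=-\det(g^{-1}dg)=-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,d\phi^2$.

By a closed string we mean a smooth solution in conformal gauge, $2\pi$-periodic in $\sigma$, with $t$ single-valued and $\partial_\tau t>0$. The directions $\partial_\pm=\partial_\tau\pm\partial_\sigma$ are future-directed. Cusps are allowed, since the embedding remains smooth there in this gauge.

Write the right current as $g^{-1}\partial_ag=\epsilon H_a$, with $H_a$ real and symmetric. If $Y$ is the position in the internal space, the Virasoro constraints read $\det H_\pm=|\partial_\pm Y|^2\ge0$. Thus $H_\pm$ are semi-definite, and the time orientation fixes their sign:
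$$
H_\pm\ge0.\tag{8}
$$
We define
$$
\mathcal J_\pm=\frac1{2\pi}\int_0^{2\pi}\sqrt{\det H_\pm}\,d\sigma,\qquad\mathcal J=\frac{\mathcal J_++\mathcal J_-}2 .
$$
The triangle inequality gives $\mathcal J\ge|J|/\sqrt\lambda$. For the strings of [6–8], where the angle on $S^1$ is $J\tau/\sqrt\lambda$, we have $\mathcal J_\pm=J/\sqrt\lambda$. No other property of the internal space will be used, so (A), (C) and (D) also hold on $AdS_3\times S^5$.

The left current is $\epsilon\,g^{-T}H_ag^{-1}$. By (8), both charge matrices are positive definite, unless the string is collapsed onto a null geodesic, a case which we exclude. An isometry then brings the string to the highest-weight frame,
$$
\int_0^{2\pi}H_\tau\,d\sigma=2\pi\alpha\,\mathbb 1,\qquad\int_0^{2\pi}g^{-T}H_\tau g^{-1}\,d\sigma=2\pi\beta\,\mathbb 1.\tag{9}
$$

The auxiliary linear system [5, 8] takes the form
$$
\partial_\sigma\psi=\epsilon\,\mathcal A\,\psi,\qquad\mathcal A=\frac12\Big(\frac{H_+}{x-1}+\frac{H_-}{x+1}\Big).\tag{10}
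$$
Its monodromy $\Omega(x)$ is unimodular. The trace $T=\mathrm{Tr}\,\Omega$ is conserved, analytic for $x\ne\pm1$ and real on the real axis. At $x=0$ the system is solved by $g^{-1}$. Expanding to first order about $x=\infty$ and $x=0$, and using $T=2-\det(\Omega-\mathbb 1)$, we find
$$
T=2-\frac{(2\pi\alpha)^2}{x^2}+O(x^{-3}),\qquad T=2-(2\pi\beta x)^2+O(x^3).
$$

### 2.2 Analyticity and asymptotics

Let $\mathrm{Im}\,x>0$ and $\omega(\psi)=\mathrm{Im}(\psi_1\bar\psi_2)$. The form $\omega$ is $SL(2,\mathbb R)$-invariant, and (10) gives
$$
\partial_\sigma\omega=\psi^\dagger\mathcal B\psi,\qquad\mathcal B=\frac{\mathrm{Im}\,x}2\Big(\frac{H_+}{|x-1|^2}+\frac{H_-}{|x+1|^2}\Big)\ge0.
$$
The increase of $\omega$ over a period is strict for $\psi\neq0$. Otherwise $H_\pm\psi$ would vanish identically, so $\psi$ would be a constant vector annihilated by $\int H_\tau$, contradicting (9).

It follows that $\Omega$ maps the closed disc $\{\omega\ge0\}\subset\mathbb{CP}^1$ into its interior, and has a unique fixed point there. The corresponding eigenvector has $\omega>0$, and its eigenvalue $\Lambda$ satisfies $|\Lambda|>1$. Hence $T=\Lambda+\Lambda^{-1}\notin[-2,2]$ off the real axis. All the zeros of $T$, and all the branch points of the spectral curve, are therefore real.

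On this eigenvector $|\psi_1+i\psi_2|^2=|\psi|^2+2\omega>0$, so we may define
$$
ip(x)=\int_0^{2\pi}\partial_\sigma\log(\psi_1+i\psi_2)\,d\sigma .
$$
Then $e^{ip}=\Lambda$ and $T=2\cos p$. The function $p$ is analytic in the upper half-plane, with $\mathrm{Im}\,p<0$.

As $x\to\infty$ the solution becomes constant, so $p\to0$. As $x\to0$ the solution is transported by the loop $g^{-1}(\sigma)$. This loop is contractible because $t$ is single-valued, so again $p\to0$. The expansions of $T$ and the sign of $\mathrm{Im}\,p$ now give
$$
p\simeq\frac{2\pi\alpha}x\quad(x\to\infty),\qquad p\simeq-2\pi\beta x\quad(x\to0).\tag{11}
$$

We write $p=\xi-i\gamma$, with $\xi$ real and $\gamma\ge0$. Near the singular points we have
$$
\lim_{\eta\downarrow0}\eta\,\gamma(\pm1+i\eta)=\pi\mathcal J_\pm.\tag{12}
$$
To see this, note that $\psi^\dagger\mathcal B\psi\ge2\sqrt{\det\mathcal B}\,\omega$. Integrating $\partial_\sigma\log\omega$ gives $\gamma\ge\int\sqrt{\det\mathcal B}\,d\sigma\ge\pi\mathcal J_\pm/\eta$.

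For the opposite bound, use the norm $(\psi^\dagger U\psi)^{1/2}$ with $U=H_\pm+\delta\mathbb 1$ and $\delta>0$. In this norm $\epsilon H_\pm$ has operator norm at most $\sqrt{\det U}$, because $U^{1/2}\epsilon U^{1/2}=\sqrt{\det U}\,\epsilon$. Thus $\gamma\le(2\eta)^{-1}\int\sqrt{\det U}\,d\sigma+O(1)$ at fixed $\delta$. Letting $\eta\to0$ and then $\delta\to0$ proves (12).

### 2.3 The spectral curve

Since $2\cos p=T$, the function $p$ extends continuously to real $y\ne\pm1$. Where $|T|<2$ it is real and analytic, and $p'<0$ because $\mathrm{Im}\,p<0$ just above the axis. In particular the zeros of $T$ are simple. On a cut, where $|T|>2$, we have $\gamma>0$, and $\xi$ is a constant in $\pi\mathbb Z$.

Hence $\xi$ is non-increasing on $(1,\infty)$ and on $(-\infty,-1)$. By (11) it is positive on the first interval and negative on the second. The holes are the points of these intervals where $\xi/\pi$ is a half-odd integer.

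The Herglotz representation theorem, together with (11) and (12), gives
$$
p(x)=\int\frac{d\mu(y)}{x-y},\qquad d\mu=\pi\mathcal J_+\delta_1+\pi\mathcal J_-\delta_{-1}+\frac{\gamma(y)}\pi dy,\qquad\int d\mu=2\pi\alpha.\tag{13}
$$
We use this formula to define $p$ in the lower half-plane. It also shows that $\alpha\ge\mathcal J$.

Let $a_\pm\ge1$ be the smallest numbers such that $|\xi(y)|<\pi$ for $\pm y>a_\pm$. Then
$$
|\xi|\ge\pi\ \text{ for }1<\pm y<a_\pm,\qquad\gamma=0\ \text{ for }\pm y>a_\pm,\qquad a_{\max}\equiv\max(a_+,a_-)\ge\alpha.\tag{14}
$$
The last inequality holds because, for $y>a_{\max}$, equation (13) gives $\pi>p(y)\ge2\pi\alpha/(y+a_{\max})$.

### 2.4 Sum rules

Choose any numbers $1\le B_\pm\le A_\pm$. They need not be branch points of the string. Define
$$
R(x)=\sqrt{(x-A_+)(x-B_+)(x+B_-)(x+A_-)},\qquad Q=\sqrt{A_+A_-B_+B_-},
$$
with $R\sim x^2$ at infinity and cuts along $\mathcal C=[-A_-,-B_-]\cup[B_+,A_+]$. Then $R<0$ between the cuts and $R(0)=-Q$. On the right and left cuts, $R(y+i0)=+i|R|$ and $-i|R|$ respectively.

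First let $B_\pm>1$. The function $F=pR/x^2$ behaves as $2\pi\alpha/x$ at infinity. We shrink a large circle onto the real axis. The origin contributes $2\pi Q\beta$, and the point masses in (13) contribute $-\pi\mathcal J_\pm|R(\pm1)|$. The rest of the axis contributes $-\pi^{-1}\int\mathrm{Im}\,F(y+i0)\,dy$. Therefore
$$
\begin{aligned}
Q\beta-\alpha={}&\tfrac12\big(\mathcal J_+|R(1)|+\mathcal J_-|R(-1)|\big)\\
&+\frac1{2\pi^2}\Big[\int_{\mathcal C}\frac{|\xi R|}{y^2}dy+\int_{-B_-}^{B_+}\frac{\gamma|R|}{y^2}dy-\int_{\mathbb R\setminus[-A_-,A_+]}\frac{\gamma|R|}{y^2}dy\Big].
\end{aligned}\tag{15}
$$
The cases $B_\pm=1$ follow by lowering $B_+$ and then $B_-$. We use monotone convergence on the interval which grows, and dominated convergence elsewhere.

Now set $A_\pm=A$, divide by $A$ and let $A\to\infty$. With $r(y)=|(y-B_+)(y+B_-)|^{1/2}$, monotone convergence gives
$$
2\pi\beta\sqrt{B_+B_-}=\pi\big[\mathcal J_+r(1)+\mathcal J_-r(-1)\big]+\frac1\pi\int_{\mathbb R\setminus[-B_-,B_+]}\frac{|\xi|\,r}{y^2}dy+\frac1\pi\int_{-B_-}^{B_+}\frac{\gamma\,r}{y^2}dy.\tag{16}
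$$
Every term on the right is non-negative. For $B_\pm=1$ we obtain the exact formula
$$
2\pi\beta=\frac1\pi\int_{|y|>1}|\xi|\frac{\sqrt{y^2-1}}{y^2}dy+W,\qquad W=\frac1\pi\int_{-1}^1\gamma\,\frac{\sqrt{1-y^2}}{y^2}dy.\tag{17}
$$

## 3 The large spin limit of the spectrum

### 3.1 The sum over holes

Fix $1<b<\alpha$ and let $f_b(x)=\sqrt{x^2-b^2}/x^2$, with $f_b\sim1/x$ at infinity. For real $|y|>b$ this is the derivative of $G(y/b)$.

Let $n(y)$ be the integer nearest to $\xi(y)/\pi$. Then $|n(y)|$ counts the holes beyond $y$ on the same half-axis, so
$$
\sum_{\text{holes}}G(c/b)=\int_{|y|>b}nf_b\,dy.
$$

Since $|e^{-2ip}|<1$, the principal branch of $\mathcal L=\log(1+e^{-2ip})$ is analytic in the upper half-plane. It tends to $\log2$ at infinity and has integrable singularities at the holes. On the real axis, $\mathrm{Im}\,\mathcal L=\pi n-\xi$.

We integrate $\mathcal Lf_b$ around the boundary of $\{|x|>b,\ \mathrm{Im}\,x>0\}$. The semicircle at infinity gives $i\pi\log2$. Taking imaginary parts,
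$$
\frac1\pi\int_{|y|>b}\xi f_b\,dy=\log2+\sum_{\text{holes}}G(c/b)+\mathcal E_b,\qquad\mathcal E_b=-\frac1\pi\,\mathrm{Im}\int\mathcal Lf_b\,dx,\tag{18}
$$
where the last integral runs along $x=be^{i\theta}$, $0<\theta<\pi$.

To bound $\mathcal E_b$, put $\Gamma=\gamma(ib)$. From (13) and $|be^{i\theta}-y|^2\le2(b^2+y^2)$ we get $2\gamma(be^{i\theta})\ge\Gamma\sin\theta$. On the semicircle we also have $|f_b\,dx|=\sqrt{2\sin\theta}\,d\theta$ and $|\mathcal L|\le-\log(1-e^{-2\gamma})$. Using $2\theta/\pi\le\sin\theta\le\theta$ on $[0,\pi/2]$, we find
$$
|\mathcal E_b|\le\frac2\pi\int_0^\infty\sqrt{2\theta}\,\sum_{m\ge1}\frac{e^{-2m\Gamma\theta/\pi}}m\,d\theta=\frac\pi2\,\zeta(5/2)\,\Gamma^{-3/2}.
$$

It remains to bound $\Gamma$ from below. The argument of section 2.4, applied to $p\sqrt{b^2-x^2}/(b^2+x^2)$ with its poles at $\pm ib$, gives
$$
\sqrt2\,\Gamma=\int_{-b}^b\frac{\sqrt{b^2-y^2}}{b^2+y^2}\,d\mu+\frac1\pi\int_{|y|>b}|\xi|\frac{\sqrt{y^2-b^2}}{b^2+y^2}\,dy\ \ge\ \tfrac12G(\alpha/b).
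$$
The last step uses $b^2+y^2\le2y^2$ and (14). Since $2^{9/4}\cdot\frac\pi2\zeta(5/2)<11$, we conclude that
$$
|\mathcal E_b|\le11\,G(\alpha/b)^{-3/2}.\tag{19}
$$

The integral and the sum in (18) both increase as $b\downarrow1$. We may therefore take this limit and substitute in (17). The result is (3), which proves (A).

### 3.2 Finite-gap solutions

When $J\ne0$, infinitely many holes accumulate at $x=\pm1$. We now sum their contribution for the solutions of [8].

These solutions have $\mathcal J_\pm=\mathcal J$ and $\gamma=0$ on $(-b_-,b_+)$, where $b_\pm\ge1$ mark the innermost branch points. The innermost cuts have mode numbers $n_+\geq1$ and $-n_-\le-1$. Exactly $K=n_++n_-$ holes $c_j$ then lie outside $(-b_-,b_+)$. We assume $\mathcal J\le C\log\alpha$, but nothing about how the branch points scale.

Let $\xi_K(y)=\min(|\xi(y)|,\pi n_\pm)$ for $\pm y>1$. In (16), put $w=1/y$ and $1/B_\pm=u_\pm=\cos(\vartheta\pm\delta)$, with $0\le\vartheta\pm\delta<\pi/2$. Dropping the last integral and replacing $|\xi|$ by $\xi_K$ gives
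$$
2\pi\beta\ge\mathcal F(u_+,u_-)\equiv2\pi\mathcal J\sin\vartheta+\frac1\pi\int_{-u_-}^{u_+}\xi_K(1/w)\sqrt{(u_+-w)(u_-+w)}\,\frac{dw}{|w|}.
$$
Nothing is lost when $u_\pm=1/b_\pm$. Thus $2\pi\beta$ is exactly the maximum of $\mathcal F$, and the maximum is attained at that point.

We separate the logarithmically large part by writing
$$
\mathcal F=2\pi\mathcal J\sin\vartheta+\ell\sqrt{u_+u_-}+\mathcal R,\qquad\ell=\frac1\pi\int_{-1}^1\xi_K\frac{dw}{|w|},
$$
$$
\mathcal R=\frac1\pi\int_{-1}^1\xi_K\Big[\sqrt{(u_+-w)(u_-+w)}-\sqrt{u_+u_-}\Big]\frac{dw}{|w|},
$$
where the square root of a negative number is read as zero. By (14), $\ell\ge\log\alpha$.

The bracket is at most $\sqrt{2|w|}$ in modulus and $\xi_K\le\pi K$, so $\mathcal R$ is uniformly bounded. If $u_\pm$ stay away from zero, the derivatives of the bracket with respect to $u_\pm$ are $O(|w|)$ near $w=0$ and uniformly integrable elsewhere. In that region $\mathcal R$ is uniformly Lipschitz.

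Let $\tan\vartheta_0=2\pi\mathcal J/\ell$, which is at most $2\pi C$. Since $u_+u_-=\cos^2\vartheta-\sin^2\delta$,
$$
\mathcal F-\mathcal R\le\sqrt{\ell^2+4\pi^2\mathcal J^2}\,\cos(\vartheta-\vartheta_0)-\tfrac12\ell\sin^2\delta,
$$
with equality at $\delta=0$. The boundedness of $\mathcal R$ places any maximum within $O(\ell^{-1/2})$ of $(\vartheta,\delta)=(\vartheta_0,0)$. The Lipschitz property then improves this to $O(1/\ell)$.

Consequently, for any $u=1/b=\cos\vartheta$ with $\vartheta=\vartheta_0+O(1/\ell)$, we have $b_\pm=b+O(1/\ell)$ and
$$
2\pi\beta=2\pi\mathcal J\sqrt{1-u^2}+\frac u\pi\int_{|y|>b}\xi_K|f_b|\,dy+O(1/\ell).\tag{20}
$$

The function $\xi_K/\pi-\min(|n|,n_\pm)$ vanishes inside $(-b_-,b_+)$. Outside this interval it equals $|\xi|/\pi-|n|$, which is bounded by $1/2$ everywhere. Its integral against $|f_b|$ therefore differs from the one evaluated in (18) only on two intervals of length $O(1/\ell)$. By (19),
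$$
\frac1\pi\int_{|y|>b}\xi_K|f_b|\,dy=\log2+\sum_{j=1}^KG(uc_j)+O(1/\log\alpha).
$$

Since $|f_b|-1/|y|$ is integrable, the same estimate shows that $\ell=\hat\ell+O(1)$. Replacing $\ell$ by $\hat\ell$ changes $\vartheta_0$ by $O(1/\ell)$, which is allowed in (20). This proves (B).

### 3.3 Interpretation

Suppose that $N$ holes are of order $\mathcal S$ and the other $K-N$ remain finite, as in [8]. The spin chain polynomial $2+\hat q_2w^2+\dots+\hat q_Nw^N$ has its zeros at $w=4\pi\mathcal S/c_j$, so $|\hat q_N|=2\prod_{\rm large}|c_j/4\pi\mathcal S|$. Using $G(c)=\log2|c|-1+O(c^{-2})$, equation (4) becomes
$$
\Delta-S=J\sqrt{1-u^2}+\frac{\sqrt\lambda\,u}{2\pi}\Big[N\log\frac{8\pi uS}{\sqrt\lambda}-N+\log|\hat q_N|+\sum_{\rm small}G(uc_j)+O\Big(\frac1{\log\mathcal S}\Big)\Big].
$$

At fixed $J$ we have $u=1-O(\hat\ell^{-2})$. We then recover (1), with
$$
\text{const}=N\Big(\log\frac{8\pi}{\sqrt\lambda}-1\Big).
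$$
This is the value found on explicit solutions in [8, 9], now derived for all values of the moduli. For $K=N=2$ and $J\sim\sqrt\lambda\log S$, the leading term is the known $\sqrt{J^2+(\lambda/\pi^2)\log^2S}$ [4, 14]. Equation (4) also covers holes with $1\ll|c|\ll\mathcal S$, so it describes the passage of a spike from "small" to "large".

For $W=0$, equation (3) has the same form as the one-loop result [4],
$$
\Delta-S-J\simeq\frac\lambda{4\pi^2}\Big[\log2+\sum_j\big(\mathrm{Re}\,\Psi(\tfrac12+iv_j)-\Psi(1)\big)\Big],
$$
where $\Psi$ is the digamma function and the $v_j$ are the zeros of the transfer matrix. The additive $\log2$ is the same in the two theories.

## 4 "Large" spikes and the spin chain

### 4.1 The monodromy matrix for large $S$

Consider a sequence of closed strings with $\alpha\to\infty$ and $\beta\le C\log\alpha$, each taken at some fixed $\tau$. We parametrise each string by the fraction $s\in[0,1]$ of its right charge:
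$$
ds=\frac{\mathrm{Tr}\,H_\tau}{4\pi\alpha}\,d\sigma,\qquad\hat H=\frac{H_\tau}{\mathrm{Tr}\,H_\tau}.
$$
Then $\hat H\ge0$, $\mathrm{Tr}\,\hat H=1$ and $\int_0^1\hat H\,ds=\frac12\mathbb 1$. Along a subsequence, $\hat H$ converges weakly to a matrix function $\hat H_\infty$ with the same three properties.

Put $x=2\pi\alpha/w$. By (8) we have $-H_\tau\le H_\sigma\le H_\tau$, so for bounded $w$ the system (10) becomes
$$
\partial_s\psi=\epsilon\,[\,2w\hat H+O(1/\alpha)\,]\,\psi.
$$
Its fundamental solutions are uniformly bounded and Lipschitz in $s$. Every uniform limit solves the integral form of
$$
\partial_sM=2w\,\epsilon\hat H_\infty M,\qquad M(0,w)=\mathbb 1,\tag{21}
$$
whose solution is unique. By Vitali's theorem, $\Omega\to M(1,w)$ locally uniformly in $w$.

The entire function $T_\infty=\mathrm{Tr}\,M(1,w)=2-w^2+\dots$ is not constant. By Hurwitz's theorem, each of its zeros, counted with multiplicity, is the limit of a hole of order $\alpha$. Such a hole contributes $\log\alpha+O(1)$ to (3), while the other holes and $W$ contribute non-negative amounts. Hence $T_\infty$ has at most $2\pi C$ zeros.

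Appendix A shows that $\hat H_\infty$ must then be a step function with finitely many steps, each a projector of rank one:
$$
\hat H_\infty=e_ke_k^T\ \text{ on an interval of length }s_k,\qquad e_k=e(\theta_k),\qquad e(\theta)=\begin{pmatrix}\cos\frac\theta2\\ \sin\frac\theta2\end{pmatrix}.
$$
We regard $s$ as periodic and merge neighbouring intervals with equal projectors. This leaves $N$ intervals with $\theta_{k+1}\ne\theta_k$ modulo $2\pi$.

Since $(\epsilon e_ke_k^T)^2=0$, the monodromy is conjugate to the ordered product of the matrices
$$
\mathbb L_k=\mathbb 1+2ws_k\,\epsilon e_ke_k^T .
$$
These are, in a real basis, the Lax matrices of the classical spin chain with null spin vectors used in [6–8]. The condition $\int\hat H_\infty=\frac12\mathbb 1$ is the highest-weight condition $\sum_ks_ke^{i\theta_k}=0$, and it forces $N\ge2$. The trace $T_\infty$ is a polynomial whose leading coefficient satisfies
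$$
|\hat q_N|=\prod_{k=1}^N2s_k\Big|\sin\frac{\theta_{k+1}-\theta_k}2\Big|\ne0.\tag{22}
$$
Its degree is therefore $N$, and $N\le2\pi C$.

### 4.2 The position of the spikes

Let $e=e(\phi-t)$ be evaluated on the string, and let $e_\perp=\epsilon e$. From (7),
$$g^{-1}g^{-T}=\exp(-2\rho)\,ee^T+\exp(2\rho)\,e_\perp e_\perp^T.$$
The trace of the second equation in (9) therefore reads
$$
\int_0^1\big[\exp(-2\rho)\,e^T\hat He+\exp(2\rho)\,e_\perp^T\hat He_\perp\big]ds=\frac\beta\alpha\to0.\tag{23}
$$

This has two consequences. First, $\int\exp(-2\rho)\,ds\le\beta/\alpha$. For any $\rho_0>0$, all but a fraction $\exp(-2\rho_0)$ of the charge thus lies in the region
$$\rho\ge\tfrac12\log(\alpha/\beta)-\rho_0,$$
which recedes to the boundary.

Second, $\int e_\perp^T\hat He_\perp\,ds\to0$. Since $\hat H$ is positive with unit trace, this gives $\hat H-ee^T\to0$ in $L^1$. Hence $ee^T$ converges weakly to $e_ke_k^T$ on the $k$-th interval. Contracting with $\epsilon e_k$ on both sides, we obtain
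$$
\int_{k\text{-th interval}}\sin^2\frac{\phi-t-\theta_k}2\,ds\to0 .
$$
The angles of the spin chain are therefore the actual limiting values of $\phi-t$ on the string.

The conjecture of [6] was phrased in terms of $\delta$-functions of $\sigma$. The statement just proved uses the charge itself as the coordinate, so it does not depend on the residual gauge choice.

### 4.3 Spectrum

Exactly $N$ holes behave as $c_j\simeq2\pi\alpha/w_j$, where the $w_j$ are the zeros of $T_\infty$. By Hurwitz's theorem all the others are $o(\alpha)$. Since $\prod|w_j|=2/|\hat q_N|$ and $\alpha/2\mathcal S\to1$,
$$
\log2+\sum_{j=1}^NG(c_j)=N(\log8\pi\mathcal S-1)+\log|\hat q_N|+o(1).
$$
Substituting this and (22) in (3) gives (5), which completes the proof of (C).

As a check, take $s_k=1/N$ and $\theta_k=2\pi k/N$. The first sum in (5) becomes $N[\log(16\pi\mathcal SN^{-1}\sin(\pi/N))-1]$, the energy of the symmetric spiky string [3, 9]. In general the remaining terms in (5) are non-negative. The first sum is thus an asymptotic lower bound for every family of strings with the given limiting spins.

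## 5 The folded string and the lowest trajectory

### 5.1 General properties

The folded string has cuts $\pm[b,a]$, with $1\le b\le a$. Let $\mathbb K$ and $\mathbb E$ be the complete elliptic integrals with complementary modulus $k'=b/a$, and define
$$Q=ab,\qquad h=\sqrt{(a^2-1)(b^2-1)}.$$
Its charges are given in [15], eqs. (2.4)–(2.6), where the names $a$ and $b$ are interchanged:
$$
\alpha_f=\frac1\pi\Big(a\mathbb E-\frac{\mathbb K}a\Big),\qquad\beta_f=\frac1\pi\Big(b\mathbb K-\frac{\mathbb E}b\Big),\qquad\mathcal J_0=\frac{h\mathbb K}{\pi a}.\tag{24}
$$
We fix $\mathcal J_0=|J|/\sqrt\lambda$. The last equation is equivalent to
$$
Q+\frac1Q=k'+\frac1{k'}+\frac{\pi^2\mathcal J_0^2}{k'\mathbb K^2}.
$$

With $k'=e^{-\eta}$, the quantities $\mathbb E/\sqrt{k'}$ and $\sqrt{k'}\,\mathbb K$ equal $\frac\pi2P_\nu(\cosh\eta)$ for $\nu=\frac12$ and $\nu=-\frac12$ respectively. Legendre's equation, $(\sinh\eta\,f')'=\nu(\nu+1)\sinh\eta\,f$, shows that the first increases with $\eta$ and the second decreases.

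Hence $Q$ increases from some $Q_0\ge1$, where $a=b$, to infinity. Since $a=\sqrt{Q/k'}$, the charge $\alpha_f$ increases with it, from $\mathcal J_0$ to infinity. We use $Q$ as the parameter of the family.

Now introduce the quartic and the integral
$$
P_d(y)=(y^2-1)(y^2-d\,y-Q^2)+h^2y^2,\qquad I(d)=\frac1{2\pi}\int_{P_d<0}\frac{\sqrt{-P_d}}{y^2}\,\mathrm dy,\tag{25}
$$
where $d$ is a real parameter. We have $P_0=(y^2-a^2)(y^2-b^2)$. For every $d$, $P_d(0)=Q^2$ and $P_d(\pm1)=h^2$.

The integrals of $1$, $y^2$ and $y^{-2}$ against $1/\sqrt{-P_0}$ over $[b,a]$ are $\mathbb K/a$, $a\mathbb E$ and $\mathbb E/(ab^2)$. They give
$$
\mathcal J_0h+I(0)=Q\beta_f-\alpha_f,\qquad\frac{\partial I(0)}{\partial Q}\Big|_h=\beta_f,\qquad\frac{\partial I(0)}{\partial h}\Big|_Q=-\mathcal J_0.\tag{26}
$$
Differentiating the first identity along the family, we find $\mathrm d\beta_f/\mathrm d\alpha_f=1/Q$. So $\beta_f$ is a concave function of $\alpha_f$, with slope less than one for $Q>Q_0$.

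### 5.2 Comparison with a general string

Take any closed string, with $a_\pm$ as in (14). We will apply the sum rule (15) with $R^2=P_d$, choosing $Q$ and $d$ so that its only negative term vanishes. Throughout, $h=h(Q)$ is taken along the folded family.

Write
$$
P_d=y(y^2-1)\,[V(y)-d],\qquad V(y)=y-\frac{Q^2}y+\frac{h^2y}{y^2-1}.
$$
The function $V$ is odd. For $h>0$ it tends to $+\infty$ at both ends of $(1,\infty)$, and it takes no value more than twice there, counting multiplicity. Otherwise all four roots of some $P_d$ would exceed 1, contradicting $P_d(1)=P_d(-1)$. So $V$ decreases to a single minimum at a point $y_*$ and then increases. For $h=0$ it is increasing, and we set $y_*=1$.

Define
$$\bar V(y)=V(\max(y,y_*))=\min_{y'\ge y}V(y'),$$
which depends continuously on $Q$. At $Q=Q_0$ we have $\bar V\ge0$. For large $Q$ we have $a>a_\pm$, and then $\bar V(a_\pm)<0$ because $V<0$ on $(b,a)$. There is therefore a value $Q\ge Q_0$ for which
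$$
\bar V(a_+)=-\bar V(a_-)\equiv d .
$$

With this choice $|d|\le-V(y_*)$. The quartic $P_d$ has four real roots $A_+,B_+,-B_-,-A_-$, where $1\le B_\pm\le A_\pm=\max(a_\pm,y_*)$. On each side, either $A_\pm=a_\pm$ or the interval $[B_\pm,A_\pm]$ is a single point.

In both cases (14) gives $\gamma=0$ outside $[-A_-,A_+]$, and $|\xi|\ge\pi$ in the interior of $\mathcal C$. Since $|R(\pm1)|=h$ and $\mathcal J\ge\mathcal J_0$, the sum rule (15) yields
$$
Q\beta-\alpha\ge\mathcal J_0h+I(d).
$$

The function $I(d)$ is even, and Appendix B shows that it is convex in this range. Thus $I(d)\ge I(0)$, and (26) gives
$$
\beta\ge\beta_f(Q)+\frac{\alpha-\alpha_f(Q)}Q .
$$
The right-hand side is a tangent line to the concave curve traced by the folded strings, so it lies above that curve. Because $\alpha\ge\mathcal J_0$, there is a folded string with the same $\alpha$. We have shown that its $\beta$ is no larger than that of our string.

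That folded string therefore has spin at least $S$. Along the folded family the spin increases with $\alpha_f$. For $S\ge0$, the folded string of spin $S$ thus has $\alpha_f\le\alpha$, which is (6). The case $S<0$ follows by the reflection $\phi\to-\phi$. This proves (D), and the folded strings themselves show that the bound is sharp.

## 6 Conclusions

**The spectrum.** The positivity condition (8) is enough to control the spectral curve of any closed string. The Giant Hole energy $G$ arises as the kernel of the exact sum rule (17), so its appearance does not depend on a particular degeneration of a finite-genus curve. The spectrum (1) is a special case of (3) and (4).

**The spin chain.** Logarithmic growth of $\Delta-S$ by itself forces the string to reduce, along a subsequence, to a finite chain of null spins on the boundary. For example, if $\Delta-S\le\kappa(\sqrt\lambda/2\pi)\log\mathcal S$ with $\kappa<3$, the only possible limit has two equal spins at antipodal points.

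**Open problems.** We have not considered quantum corrections, and we have not refined the quantisation conditions of [8]. We have also not proved that each hole at finite $c$ corresponds to a geometric cusp. It remains to be seen whether (6) extends to strings moving in the whole of $AdS_5$.

## Appendix A Calculations supplementing the spin chain limit

We show that if $T_\infty$ has finitely many zeros, then $\hat H_\infty$ in (21) is a finite step function of rank-one projectors. We drop the subscript $\infty$.

**The monodromy is a polynomial.** Consider a real meromorphic function whose imaginary part has a fixed sign in each half-plane. It is standard that its zeros and poles are real, simple and interlacing, and that it is rational if it has finitely many poles.

For $\mathrm{Im}\,w<0$, the form $\omega$ increases strictly over $[0,1]$, as in section 2.2. The columns of $M=M(1,w)$ therefore have $\omega>0$, and those of $M^{-1}$ have $\omega<0$. It follows that
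$$M_{11}/M_{21},\qquad M_{22}/M_{21},\qquad M_{12}/M_{22}$$
have positive imaginary part there. So does $T/M_{21}$, the sum of the first two.

At a zero of $M_{21}$, which must be real, $M_{11}M_{22}=1$ and so $|T|\ge2$. Every such zero is thus a pole of $T/M_{21}$. By interlacing, $M_{21}$ has finitely many zeros.

The first two ratios are then rational. Hence $M_{22}$ has finitely many zeros, and the third ratio is rational too. So $M$ is $M_{21}$ times a rational matrix, and $\det M=1$ makes $M_{21}^2$ rational. Since all entries of $M$ are entire, they are polynomials.

**The density is a step function.** Write $M(s,w)=\sum_kw^kM^{(k)}(s)$. Then
$$\partial_sM^{(k+1)}=2\epsilon\hat HM^{(k)},\qquad M^{(k+1)}(0)=0.$$
Equation (21) also implies
$$
M(s,z)^T\epsilon\,M(s,w)-\epsilon=2(z-w)\int_0^sM(s',z)^T\hat H\,M(s',w)\,ds'.
$$

Suppose $M(s,\cdot)$ has degree at most $n$. Then the integral has degree at most $n-1$ in each variable, so its coefficient of $z^nw^n$ vanishes. As $\hat H\ge0$, this means that $\hat HM^{(n)}=0$ almost everywhere on $[0,s]$. Hence $M^{(k)}=0$ on $[0,s]$ for all $k>n$.

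The degree of $M(s,\cdot)$ is therefore a bounded non-decreasing function of $s$. It is positive for $s>0$ because $\hat H\neq0$. So $(0,1]$ splits into finitely many intervals of constant degree $n\ge1$.

On such an interval $M^{(n)}\ne0$ and $\hat HM^{(n)}=0$. This forces $\hat H=ee^T$, with the range of $M^{(n)}$ spanned by $\epsilon e$. The derivative $\partial_sM^{(n)}=2\epsilon ee^TM^{(n-1)}$ has its range in the same line. A non-zero column of $M^{(n)}$ is thus parallel to its own derivative, and its direction is locally constant. Hence $ee^T$ is constant on the interval.

## Appendix B Convexity of $I(d)$

Let $|d|<-V(y_*)$, so that $P_d=R^2$ has four distinct real roots. The endpoints of this range follow by continuity. Let $\oint_\pm$ denote anticlockwise integrals around the right and left cuts. Then
$$
I=\frac i{4\pi}\Big(\oint_+-\oint_-\Big)\frac R{y^2}\,\mathrm dy,\qquad\frac{\partial^2R}{\partial d^2}=-\frac{y^2(y^2-1)^2}{4R^3}.
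$$
The form $(y^2-1)^2\mathrm dy/R^3$ is regular away from the cuts, including at infinity. Its two periods are therefore opposite, and
$$
I''=-\frac i{8\pi}\oint_+\frac{(y^2-1)^2}{R^3}\,\mathrm dy .
$$

Choose a real, orientation-preserving Möbius map $y\mapsto z$ which sends the four roots, in increasing order, to $-1/k,-k,k,1/k$ with $0<k<1$. The points $y=\pm1$ go to $z_1,z_2\in[-k,k]$. Up to a positive constant, the form becomes
$$
\frac{(z-z_1)^2(z-z_2)^2}{\tilde R^3}\,\mathrm dz,\qquad\tilde R^2=(z^2-k^2)(z^2-k^{-2}),
$$
with $\tilde R<0$ between the cuts.

We deform the contour to the imaginary axis $z=iv$, traversed downwards. There $\tilde R=-\sqrt\Pi$, with $\Pi=v^4+(k^2+k^{-2})v^2+1$. Define
$$m_j=\int_{-\infty}^\infty v^j\,\Pi^{-3/2}\,\mathrm dv.$$
The substitution $v\to1/v$ shows that $m_4=m_0$. Up to a positive factor, $I''$ then equals
$$
X=m_0(1+z_1^2z_2^2)-m_2\big[(z_1+z_2)^2+2z_1z_2\big].
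$$

With $v=\tan(\theta/2)$ and $\kappa=(k-1/k)^2/4$, we have
$$
m_0-3m_2=\frac12\int_{-\infty}^\infty\frac{v^4-6v^2+1}{\Pi^{3/2}}\,\mathrm dv=\frac14\int_{-\pi}^\pi\frac{\cos2\theta\,\mathrm d\theta}{(1+\kappa\sin^2\theta)^{3/2}}\ge0 .
$$
The inequality holds because $\cos2\theta$ has zero mean and the weight is an increasing function of $\cos2\theta$. Replacing $m_0$ by $3m_2$ in $X$ gives
$$
X\ge m_2\big[(1-z_1^2)(1-z_2^2)+2(1-z_1z_2)^2\big]>0,
$$
so $I''>0$.
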